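\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\om{\omega}
\newcommand\si{\sigma}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}

\title{Pinned self-avoiding walks and knot types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The BFACF algorithm samples self-avoiding walks with fixed ends $0$ and $x$ by moving them across unit squares. On $\ZZ^3$, it is known to be irreducible when $\|x\|_\infty\ge2$ and reducible when $\|x\|_\infty=1$. We determine its ergodic classes in the second case: two walks lie in the same class if and only if they form the same oriented knot when closed by a straight segment. This confirms a conjecture of Sokal from 1994, and completes the description of the ergodic classes on the cubic lattice.
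\end{abstract}

\maketitle

\section{Introduction}

For $x\in\ZZ^3\setminus\{0\}$, let $\Sigma(x)$ be the set of self-avoiding walks (SAWs) from $0$ to $x$ on the cubic lattice, viewed as oriented arcs in $\RR^3$. A \emph{plaquette} is a closed unit square of the lattice. If $\om\in\Sigma(x)$ meets a plaquette $P$ in exactly a path of one, two, or three edges, we may replace this path by the remainder of $\partial P$. This is called a \emph{BFACF move}, after Berg and Foerster \cite{BF} and Arag\~ao de Carvalho, Caracciolo, and Fr\"ohlich \cite{ACF}. These moves are the transitions of a standard Markov chain for sampling SAWs with fixed ends; see \cite[Chap.\ 9]{MS} and \cite{Sok}. Two walks \emph{communicate} if they are joined by a finite sequence of moves, and the resulting equivalence classes are the \emph{ergodic classes}. A simulation can sample only the class of its initial state.

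On the square lattice there is a single class for every $x$ (see \cite[Chap.\ 9]{MS}). Janse van Rensburg \cite{JvR} proved the same on $\ZZ^3$ when $\|x\|_\infty\ge2$. When $\|x\|_\infty=1$, no strand can pass between the two ends, and knots cannot be untied. For closed lattice polygons with no fixed vertex, Janse van Rensburg and Whittington \cite{JW} showed that the ergodic classes are the knot types. Sokal conjectured a positive answer to the corresponding question for walks.

\begin{question}[{\cite[Sect.\ 6.7.1, footnote 49]{Sok}}]\label{qn}
Let $\|x\|_\infty=1$. Are the ergodic classes of $\Sigma(x)$ the knot classes?
\end{question}

For $\|x\|_\infty=1$ and $\om\in\Sigma(x)$, let $\kappa(\om)$ be the oriented knot type of the curve that follows $\om$ and returns to $0$ along the straight segment. A one-step walk is assigned the unknot.

\begin{theorem}\label{main}
Let $x\in\ZZ^3$ satisfy $\|x\|_\infty=1$.
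\begin{itemize}
\item[(a)] Two walks $\om,\om'\in\Sigma(x)$ communicate if and only if $\kappa(\om)=\kappa(\om')$.
\item[(b)] Every tame oriented knot type equals $\kappa(\om)$ for some $\om\in\Sigma(x)$.
\end{itemize}
\end{theorem}

Thus Question \ref{qn} has an affirmative answer, provided knots are taken with their orientations. An invertible knot gives one ergodic class, and a non-invertible knot (such knots exist, by \cite{Tro}) gives two.

There are two obstacles to deducing Theorem \ref{main} from \cite{JW}. First, when $x$ is not a lattice neighbour of $0$, the walk may block every lattice path that would close it. Secondly, a sequence of moves between two polygons may displace every edge, whereas the ends of a walk must stay where they are. We overcome the first obstacle by putting the walk into a standard form near its ends. For the second, we treat the two ends as a single mark on a polygon, and we simulate a motion of the mark by moving the rest of the polygon in the opposite direction.

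Two ingredients are taken from earlier work. The idea of making room by shifting a lattice curve one plane at a time is that of \cite{JW}; see also \cite{JR}, which treats polygons on the body-centred and face-centred cubic lattices. The topological input is Cromwell's theorem \cite{Cro} on grid diagrams. Lemma \ref{unmarked} below is an oriented, continuous form of the theorem of \cite{JW}, and we derive it from Cromwell's theorem.

Section \ref{sec:prelim} introduces the deformations to be used. In Section \ref{sec:marked}, Theorem \ref{main} is reduced to three propositions. Two of these concern the lattice and are proved in Section \ref{sec:lattice}. The third is proved in Section \ref{sec:mark}, following a discussion of grid diagrams in Section \ref{sec:grid}.

\section{Preliminaries}\label{sec:prelim}

Points of $\RR^3$ are written $z=(z_1,z_2,z_3)$, and $e_1,e_2,e_3$ are the unit vectors. The direction $e_3$ is \emph{vertical}. A \emph{curve} is an oriented simple arc or simple closed curve made of finitely many segments parallel to the axes, with real coordinates allowed. A closed curve is called a \emph{polygon}. The \emph{sides} of a curve are its maximal segments, and a \emph{corner} is a point where two sides meet. A vertical side is \emph{ascending} or \emph{descending} according to its orientation.

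An \emph{$i$-flat} of a curve $K$, at \emph{level} $c$, is a connected component of $K\cap\{z_i=c\}$ that is not a single point. Every corner, and every side perpendicular to $e_i$, lies in an $i$-flat.

Let $\si$ be a subarc of $K$ contained in a plane $\{z_i=c\}$, and let $t\ne0$. The associated \emph{curtain} is the disc
\[
C=\{z+se_i: z\in\si,\ s\text{ lies between $0$ and $t$, inclusive}\}.
\]
The curtain is \emph{clear} if $K\cap C$ is the union of $\si$ and at most two segments parallel to $e_i$, each starting at an end of $\si$. In that case $K\cap C$ is an arc of $\partial C$, and we may replace it by the complementary arc. We call this operation \emph{pushing $\si$ by $te_i$}. A push of a single segment is called a \emph{slide}, and its curtain is a rectangle.

The inverse of a push is a push with the same curtain. A push preserves the ends of an arc and the oriented knot type of a polygon.

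\begin{lemma}\label{push}
Let $K$, $\si$, $t$, $C$ be as above.
\begin{itemize}
\item[(a)] If $C\setminus\si$ contains no end of $K$ and no point of an $i$-flat, then $C$ is clear. In particular, $C$ is clear when $|t|$ is sufficiently small.
\item[(b)] A push is a finite sequence of slides whose curtains lie in $C$.
\item[(c)] If $K$ is a SAW, $\si$ is a subwalk, and $t\in\ZZ$, then the push is a finite sequence of BFACF moves.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A point of $K\cap(C\setminus\si)$ lies on a side parallel to $e_i$. Follow this side towards $\si$. It meets no corner or end on the way, so it reaches $\si$. At an interior point of $\si$, the curve runs inside $\si$ in both directions. The side therefore arrives at an end of $\si$.

(b) Divide $\si$ into segments and slide them in order. When the turn of a given segment comes, the current curve meets its curtain in that segment together with at most two segments parallel to $e_i$ issuing from its ends.

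(c) The push is a succession of $|t|$ pushes by one unit. Apply (b) to each of these, using the division into unit edges. A slide of a unit edge by one unit is a BFACF move.
\end{proof}

Disjoint subarcs of one plane have disjoint curtains. If these curtains are clear, the subarcs may therefore be pushed one after another.

A \emph{rescaling} is a map $f(z)=(f_1(z_1),f_2(z_2),f_3(z_3))$, where each $f_i$ is an increasing homeomorphism of $\RR$. Rescalings preserve oriented knot types. We write $\Lambda=(3\ZZ)^3$.

\begin{lemma}\label{rescale}
Let $K$ be a polygon through $0$, and let $f$ be a rescaling with $f(0)=0$. Suppose the corners of $K$ and $fK$ lie in $\Lambda$. Then $fK$ is obtained from $K$ by slides whose curtains avoid $0$ and have their corners in $\Lambda$.
\end{lemma}

\begin{proof}
We treat one coordinate $i$ at a time. First take the levels $c$ with $f_i(c)>c$, in decreasing order, and push every $i$-flat at level $c$ to level $f_i(c)$. Then do the same for the levels with $f_i(c)<c$, in increasing order.

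These flats are arcs, since $c\ne0$ and $0\in K$. As $f_i$ is increasing and fixes $0$, a moving level never reaches another level or the value $0$. The curtains are thus clear by Lemma \ref{push}(a), and they avoid $0$. Now apply Lemma \ref{push}(b), dividing each flat into its sides.
\end{proof}

\section{Marked polygons}\label{sec:marked}

A symmetry of $\ZZ^3$ maps BFACF moves to BFACF moves, and acts bijectively on oriented knot types. We may therefore assume from now on that
\[
x=(x_1,x_2,1),\qquad x_1,x_2\in\{0,1\}.
\]

A \emph{marked polygon} is a pair $(K,p)$, where $K$ is a polygon and $p$ is an interior point of a descending side. Let $\approx$ be the equivalence relation generated by the following two rules.
\begin{itemize}
\item[(i)] $(K,p)\approx(fK,f(p))$ for every rescaling $f$.
\item[(ii)] $(K,p)\approx(K',p)$ if $K'$ is obtained from $K$ by a slide whose curtain avoids $p$.
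\end{itemize}
By Lemma \ref{push}(b), rule (ii) holds also for pushes.

We call $K$ \emph{standard} if $(K,0)$ is a marked polygon and the corners of $K$ lie in $\Lambda$. Every marked polygon can be rescaled to a standard one, with the mark sent to $0$. Let
\[
B=[0,1]\times[0,1]\times[0,2].
\]
An interval with endpoints in $3\ZZ$ that meets $[0,2]$ must contain $0$. Consequently,
\begin{equation}\label{box}
\begin{gathered}
\text{an axis-parallel segment or rectangle with vertices in $\Lambda$}\\
\text{meets $B$ only if it contains $0$.}
\end{gathered}
\end{equation}
In particular, a standard polygon $K$ meets $B$ in exactly the segment from $(0,0,2)$ to $0$. Let $W(K)\in\Sigma(x)$ be the walk that follows $K$ from $0$ to $(0,0,2)$, and then takes the route
\begin{equation}\label{tail}
(0,0,2)\to(0,x_2,2)\to(x_1,x_2,2)\to x,
\end{equation}
with steps of length zero omitted.

The linear function $z_3-\frac14(z_1+z_2)$ decreases strictly along \eqref{tail} and along the segment from $x$ to $0$. Their union can therefore be straightened inside the convex set $B$, so that
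\begin{equation}\label{type}
\kappa(W(K))\text{ is the oriented knot type of }K.
\end{equation}

\begin{proposition}\label{normal}
Every $\om\in\Sigma(x)$ communicates with $W(K)$ for some standard polygon $K$.
\end{proposition}

\begin{proposition}\label{simulate}
If $K$, $K'$ are standard and $(K,0)\approx(K',0)$, then $W(K)$ and $W(K')$ communicate.
\end{proposition}

\begin{proposition}\label{classify}
If $(K,p)$, $(K',p')$ are marked polygons of the same oriented knot type, then $(K,p)\approx(K',p')$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We check first that $\kappa$ is invariant. Consider a move from $\om$ to $\om'$ across a plaquette $P$. If $P$ is disjoint from the open segment between $0$ and $x$, the move is an isotopy of the closed curve across a disc. Otherwise, $P$ contains both $0$ and $x$. The subwalk $\om\cap P$ then contains both ends of $\om$, so that $\om,\om'\subseteq P$, and both walks are unknotted.

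Suppose conversely that $\kappa(\om)=\kappa(\om')$. By Proposition \ref{normal}, these walks communicate respectively with $W(K)$ and $W(K')$, for some standard $K$, $K'$. By the invariance of $\kappa$ and \eqref{type}, the two polygons have the same oriented knot type. Part (a) follows from Propositions \ref{classify} and \ref{simulate}.

Every tame oriented knot type is represented by a grid polygon (see Theorem \ref{cromwell}). Mark a descending side of this polygon and rescale it to be standard. Part (b) follows from \eqref{type}.
\end{proof}

\section{Proofs of Propositions \ref{normal} and \ref{simulate}}\label{sec:lattice}

\begin{proof}[Proof of Proposition \ref{normal}]
For $i=1,2,3$, define an operation $D_i$ on $\Sigma(x)$ as follows. Push every $i$-flat at a level $c\ge1$ to level $3c$, taking these levels in decreasing order. Then push every $i$-flat at a level $c\le0$ to level $3c-3$, taking these levels in increasing order. The ends of the walk have $i$th coordinate $0$ or $1$, so all curtains are clear by Lemma \ref{push}(a). By Lemma \ref{push}(c), $D_i$ is a sequence of BFACF moves.

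The operation $D_i$ changes only the $i$th coordinates of the existing corners. It creates one new corner for each end of the walk that lay in an $i$-flat. Afterwards, every corner has $i$th coordinate in $3\ZZ\setminus\{0\}$, and the first and last sides are parallel to $e_i$.

Apply $D_1$, $D_2$, $D_3$ to $\om$, in that order. The resulting walk begins
\[
0\to(0,0,-3)\to(0,-3,-3)
\]
and finishes
\[
(x_1,b,3)\to(x_1,x_2,3)\to x,
\]
where $b=3$ if $x_2=1$, and $b=-3$ if $x_2=0$. Every corner not displayed here has all three coordinates in $3\ZZ\setminus\{0\}$. We make at most two further pushes.
\begin{itemize}
\item[1.] If $x_1=1$, push the subwalk $(1,b,3)\to(1,x_2,3)\to(1,x_2,2)$ by $-e_1$. The only $1$-flat at level $0$ consists of the first two sides, and lies in $\{z_3\le0\}$. The curtain lies in $\{z_3\ge2\}$, and is therefore clear by Lemma \ref{push}(a).
\item[2.] If $x_2=1$, next slide the edge $(0,1,3)\to(0,1,2)$ by $-e_2$. The only $2$-flat at level $0$ is the first side, so this curtain is clear also.
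\end{itemize}

The walk now finishes with $(0,b,3)\to(0,0,3)\to(0,0,2)$ followed by \eqref{tail}. Its portion up to $(0,0,2)$ avoids $(0,0,1)$: it has no horizontal side at height $1$, and only its first and last sides lie on the vertical axis. Closing this portion by the segment from $(0,0,2)$ to $0$ gives a standard polygon $K$, and the walk is $W(K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{simulate}]
Take a chain of rescalings and slides from $(K,0)$ to $(K',0)$. For each slide in the chain, choose a rescaling that sends the mark to $0$, and sends the corners of the curtain and of both polygons into $\Lambda$. This is possible because only finitely many coordinates are involved.

We obtain a chain of standard polygons in which consecutive members differ either by a rescaling that fixes $0$, or by a slide whose curtain avoids $0$ and has its corners in $\Lambda$. By Lemma \ref{rescale}, we need only consider steps of the second kind.

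By \eqref{box}, the curtain of such a slide is disjoint from $B$. A standard polygon and its associated walk agree outside $B$. The same slide therefore transforms one associated walk into the other, and Lemma \ref{push}(c) completes the proof.
\end{proof}

\section{Grid diagrams}\label{sec:grid}

A \emph{grid diagram} is an oriented knot diagram made of \emph{rows} parallel to $e_1$ and \emph{columns} parallel to $e_2$, no two of them collinear, in which columns always pass over rows. Diagrams are considered up to increasing changes of the two coordinates. The corresponding \emph{grid polygon} has its rows at height $0$ and its columns at height $1$, with a vertical side over each corner of the diagram.

There are two types of grid move.
\begin{itemize}
\item[(a)] A \emph{commutation} exchanges the order of two columns that are consecutive in the $z_1$-direction, provided their $z_2$-intervals are disjoint or one lies in the interior of the other. Commutations of rows are defined similarly.
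\item[(b)] A \emph{stabilization} replaces a corner $(a,b)$ by the three corners $(a+\de,b)$, $(a+\de,b+\de')$, $(a,b+\de')$, where $\de$, $\de'$ are small, non-zero, and of either sign.
\end{itemize}

\begin{theorem}[{Cromwell \cite{Cro}; see \cite[Sect.\ 3.1]{OSS}}]\label{cromwell}
Every tame oriented knot has a grid diagram. Two grid diagrams represent the same oriented knot if and only if they are related by finitely many commutations, stabilizations, and inverses of stabilizations.
\end{theorem}

We call a polygon \emph{tidy} if the two neighbours of each vertical side are perpendicular to one another. Any polygon can be made tidy by small slides near its corners. Indeed, if the neighbours of a vertical side are parallel, we slide a short final segment of the preceding side horizontally by a small amount.

\begin{lemma}\label{unmarked}
Two polygons of the same oriented knot type are related by finitely many slides and rescalings.
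\end{lemma}

\begin{proof}
By Theorem \ref{cromwell}, it is enough to reduce an arbitrary polygon to a grid polygon, and to realize the two grid moves.

\emph{Reduction to a grid polygon.} Make the polygon tidy. Its horizontal sides now alternate between the two horizontal directions, and each $1$-flat or $2$-flat contains exactly one of them. Push these flats by small amounts so that no two lie in the same plane. The vertical projection is then a knot diagram, whose only multiple points are transverse crossings.

Consider a crossing at which the side parallel to $e_1$ is the upper one. We rotate it in the manner usual for grid diagrams. Use plane coordinates centred at the crossing, with a sufficiently small unit. Two horizontal slides reroute the upper strand along
\[
(-2,0),\ (-2,2),\ (0,2),\ (0,-2),\ (2,-2),\ (2,0),
\]
and two more reroute the lower strand along
\[
(0,3),\ (1,3),\ (1,0),\ (-1,0),\ (-1,-3),\ (0,-3).
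\]
The new projections meet only at the origin, where the upper strand is parallel to $e_2$. Do this at every such crossing, and separate the flats again by small pushes.

Rescale all heights into $(0,1)$. Slide each side parallel to $e_2$ up to height $1$, and then each side parallel to $e_1$ down to height $0$. The curtains are clear, since at every crossing the side parallel to $e_2$ is the upper one. The result is a grid polygon.

\emph{Commutation.} Label the two columns so that the $z_2$-interval $J$ of the first contains neither endpoint of the $z_2$-interval of the second. Slide the first column down to height $\frac12$. Next, push the $1$-flat formed by this column and its two vertical neighbours to just beyond the plane of the second column. The second column is at height $1$, and its vertical neighbours have $z_2\notin J$, so the curtain is clear by Lemma \ref{push}(a). Finally, slide the first column back up to height $1$. Rows are handled in the same way, with up and down interchanged.

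\emph{Stabilization.} Start from the stabilized polygon, and slide its short column and short row to height $\frac12$. They become two sides of a horizontal rectangle whose fourth corner $(a,b,\frac12)$ is not on the polygon. One slide replaces them by the other two sides. Now slide the lower vertical half-side from over $(a+\de,b)$ to over $(a,b)$, and the upper one from over $(a,b+\de')$ to over $(a,b)$. This gives the polygon before stabilization.
\end{proof}

\section{Proof of Proposition \ref{classify}}\label{sec:mark}

The slides of Lemma \ref{unmarked} may sweep across the mark. We show in three stages that the mark can be moved out of their way.

\begin{lemma}\label{along}
If $p$, $p'$ are interior points of the same descending side of $K$, then $(K,p)\approx(K,p')$.
\end{lemma}

\begin{proof}
By connectedness, it suffices to treat $p'=p+te_3$ with $|t|$ small. Push all $3$-flats at level $p_3$, if there are any, by $-te_3$. The curtains avoid $p$, which lies in no $3$-flat. Now apply a rescaling of the third coordinate that sends $p_3-t$ to $p_3$, sends $p_3$ to $p_3+t$, and fixes all other levels. The result is $(K,p')$.
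\end{proof}

\begin{lemma}\label{across}
Let $(K,p)$ be a marked polygon, and let $m\subset K$ be a vertical segment with $p$ in its interior. If $K'$ is obtained by sliding $m$ by $te_i$, where $i\in\{1,2\}$, then $(K,p)\approx(K',p+te_i)$.
\end{lemma}

\begin{proof}
For $s$ between $0$ and $t$, let $K_s$ be the result of sliding $m$ by $se_i$. Any two of the $K_s$ differ by a slide of the corresponding translate of $m$. By connectedness, it therefore suffices to prove the lemma when $|t|$ is small, depending on $K$ and $m$.

Remove $m$ from $K\cap\{z_i=p_i\}$, and take the closures of those remaining components that are not points. These are pairwise disjoint arcs, none containing $p$. Push each by $-te_i$. The curtains avoid $p$, and afterwards $m$ is the only $i$-flat at level $p_i$. A rescaling of the $i$th coordinate that sends $p_i-t$ to $p_i$, sends $p_i$ to $p_i+t$, and fixes all other levels now yields $(K',p+te_i)$.
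\end{proof}

\begin{lemma}\label{anywhere}
If $(K,p)$ and $(K,p')$ are marked polygons, then $(K,p)\approx(K,p')$.
\end{lemma}

\begin{proof}
After small slides that avoid both $p$ and $p'$, we may assume $K$ is tidy. Around $K$, vertical sides alternate with $3$-flats. Fix $\eps>0$ smaller than the distance between any two distinct levels of $3$-flats.

Let $F$ be a $3$-flat, and let $\si$ be a subarc of its interior. Let $K_\si$ be obtained by pushing $\si$ up by $\eps$ and marking the new descending side, which is at the terminal end of $\si$. The initial end of $\si$ can be moved along $F$ by slides that avoid the mark, and the terminal end can be moved by Lemma \ref{across}. Thus all the $K_\si$ lie in one $\approx$-class, which we denote $[F]$. Similarly, by Lemma \ref{along}, each descending side $D$ determines a class $[D]$, namely that of $K$ marked in $D$.

The lemma follows from the next three claims on travelling once around $K$.

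\smallskip
\noindent A. \emph{If $F$ is followed by a descending side $D$, then $[F]=[D]$.}
Start from $K_\si$, and use Lemma \ref{across} to move the terminal end of $\si$ to the terminal end of $F$. The marked segment is now an upward extension of $D$. Move the mark into $D$ by Lemma \ref{along}, and push the raised arc back down.

\smallskip
\noindent B. \emph{If $F$ is preceded by a descending side $D$, then $[D]=[F]$.}
Put the mark in the lowest segment of $D$ of length $\eps$. By Lemma \ref{across}, we may slide this segment a short distance along $F$. This raises an initial segment of $F$ by $\eps$. Slide the first half of the raised segment back down. The result has the form $K_\si$.

\smallskip
\noindent C. \emph{If $F$ is followed by an ascending side $U$ and then by the $3$-flat $F'$, then $[F]=[F']$.}
Let $h$ be the length of $U$. In the vertical plane containing $U$ and the last side of $F$, use coordinates $(s,y)$, where $s$ is distance backwards along $F$ from the foot of $U$, and $y$ is height above $F$. Since $K$ is tidy, for small $\de>0$ the rectangle
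\[
T=[0,2\de]\times[0,h+\eps]
\]
meets $K$ only in $U$ and in its own bottom side. Start from $K_\si$ with $\si=[\de,2\de]\times\{0\}$, and proceed as follows.
\begin{itemize}
\item[1.] Slide the raised segment from height $\eps$ to height $h+\eps$.
\item[2.] By Lemma \ref{along}, move the mark into the interior of $m=\{\de\}\times[h,h+\eps]$.
\item[3.] Slide $[0,\de]\times\{0\}$ up to height $h$. This removes $U$ and the part of the marked side below $m$.
\item[4.] By Lemma \ref{across}, slide $m$ to $s=0$, and then a short distance along the first side of $F'$.
\item[5.] Slide the ascending side $\{2\de\}\times[0,h+\eps]$ across $T$ to $s=0$.
\end{itemize}
The curtains in steps 1, 3, and 5 avoid the mark. We have arrived at $K$ with an initial segment of $F'$ raised by $\eps$, marked on the new descending side. Slide the first half of this segment back down to obtain a member of $[F']$.
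\end{proof}

\begin{proof}[Proof of Proposition \ref{classify}]
A \emph{tooth} on a polygon $K$ is an upward slide of a segment in the interior of a horizontal side, whose curtain meets $K$ in that segment only. Let $[K]$ be the class of the polygon obtained by adding a tooth and marking the descending side of the tooth.

We check that $[K]$ does not depend on the tooth. For two teeth with disjoint curtains, start with the first one present and marked. Add the second, transfer the mark to it by Lemma \ref{anywhere}, and remove the first. For two arbitrary teeth, compare each with a small third tooth disjoint from both. In the same way, by adding a small tooth that avoids $p$, we see that every marked polygon $(K,p)$ belongs to $[K]$.

Rescalings map teeth to teeth, and hence preserve $[K]$. Suppose $K_1$ is obtained from $K$ by a slide with curtain $R$. The set $K\setminus R$ is a non-empty open arc with both ends in $R$. It is not a straight segment, since $R$ is convex, and so it contains part of a horizontal side. Add there a tooth small enough to be disjoint from $R$. This is a tooth on both $K$ and $K_1$, and the slide avoids its mark. Hence $[K]=[K_1]$.

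By Lemma \ref{unmarked}, $[K]$ depends only on the oriented knot type of $K$. Since $(K,p)\in[K]$ and $(K',p')\in[K']$, the proposition follows.
\end{proof}

\end{document}
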